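\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cC{{\cal C}}

\begin{document}

\title{Global radion stabilization by a reacting gas of branes and
supergravity particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether wrapped branes and supergravity particles can fix toroidal
extra dimensions. The perfect fluid model with bulk flux proposed by Kim is
shown to have no stabilized solution. We prove that stabilization does occur,
without flux, when the particles are described by kinetic theory. For every
expanding homogeneous solution whose gas initially carries a spanning set of
charges, the whole internal metric converges to the minimum of a convex
effective potential while three dimensions expand as $t^{2/3}$. The metric
need not be diagonal or close to equilibrium. Annihilation and pair creation
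are allowed if their rate is bounded by a power greater than one of the
expansion rate, and this threshold is sharp. We also find the rate of
convergence, and the condition under which linear inhomogeneities of the
moduli decay in the final cold gas.
\end{abstract}

\maketitle

\section{Introduction}

String theory has more spatial dimensions than we observe, and a cosmology
built on it has to explain why the extra ones stay small. Brandenberger and
Vafa proposed that winding strings hold them back, while three dimensions lose
their windings and grow \cite{bv}. The proposal was later extended to branes
\cite{abe} (see \cite{review} for a review).

Windings alone make the internal space shrink, so an opposing pressure is
needed. Momentum modes supply it for strings \cite{wb,pb}. Kaya found the
corresponding equilibrium for fully wrapped branes \cite{kaya1}. From numerical
integrations with two scale factors he suggested that it is the general late
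time limit. Berndsen, Biswas and Cline observed that $p$-branes on a six-torus
confine the volume when $p>3$ \cite{bbc}. Stability near equilibrium has been
established for shape moduli \cite{kaya2,ks}, and for the radion together with
a dilaton potential \cite{dfb}. In Ref.~\cite{kaya2} the numbers of branes and
momentum modes are assumed to be frozen, and the nonlinear problem is left
open. Boltzmann equations for such numbers have been studied numerically
\cite{egjk}, and freely streaming Kaluza-Klein modes appear in \cite{yamada}.
Convergence theorems exist for fixed sums of exponential potentials \cite{stt}.
They also exist for a collisionless gas in four dimensions, with reflection
symmetry \cite{rendall} or small anisotropy \cite{nungesser}.

Kim considered a different source of pressure \cite{kim}. Since branes
annihilate into supergravity particles, he added a perfect fluid of these
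particles to a model with wrapped branes, four-form flux and a cosmological
constant. He concluded that the internal volume can oscillate or remain at
rest while three dimensions expand forever.

The purpose of this paper is to replace that conclusion by a global theorem.
We first show that the fluid model cannot behave in this way. We then keep the
momentum distribution of the particles, and prove that branes and supergravity
particles alone stabilize the volume and every shape modulus. The equilibrium
is of the type found in \cite{kaya1,kaya2}. What is new is that it attracts
arbitrarily distant initial data, for an arbitrary distribution and in the
presence of reactions. Freeze-out is deduced from a bound on the reaction rate.
In particular we prove the late time behavior suggested in \cite{kaya1}, and
give the nonlinear extension asked for in \cite{kaya2} on a torus of any
dimension.

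\section{Brane gas dynamics with reacting supergravity particles}

We begin with the fluid model, in the notation and units of \cite{kim}. The
three large and six small dimensions have scale factors $a$ and $b$. Put
$H_a=\dot a/a$, $H_b=\dot b/b$, $V=a^3b^6$ and $\theta=\dot V/V$. The brane
tension is $T>0$, the flux is $Q$, and the fluid density is
$\rho_s\propto V^{-10/9}$. The Einstein equations of \cite{kim} give
\begin{align}
\theta^2-3H_a^2-6H_b^2&=\frac{2Q^2}{b^{12}}+\rho_s+\frac{T}{a^3}+\Lambda,
\label{k0}\\
\dot\theta+3H_a^2+6H_b^2&=-\frac{5Q^2}{4b^{12}}-\frac{\rho_s}{2}
-\frac{T}{16a^3}+\frac{\Lambda}{8},\label{k1}\\
\frac1V\frac{d}{dt}(VH_b)&=\frac{3Q^2}{4b^{12}}+\frac{\rho_s}{18}
-\frac{T}{16a^3}+\frac{\Lambda}{8}.\label{k2}
\end{align}
Suppose that a solution exists for all $t\ge0$, with $a\to\infty$ and with $b$
between two positive constants. Here and below $c$ and $C$ denote positive
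constants. Equation (\ref{k1}) implies $\dot\theta\le-\theta^2/9+\Lambda/8$.
If $\Lambda<0$, this sends $\theta$ to $-\infty$ in a finite time. Thus
$\Lambda\ge0$, and $\theta$ is bounded above.

If $\Lambda>0$ or $Q\ne0$, Eq.~(\ref{k2}) eventually gives
$d(VH_b)/dt\ge cV\ge c'\dot V$. Then $\liminf H_b>0$, and $b$ is unbounded.
If $\Lambda=Q=0$, the branes dominate Eq.~(\ref{k2}), so eventually
$d(VH_b)/dt\le-c$. The sum of (\ref{k0}) and (\ref{k1}) gives $\ddot V\le C$.
Hence $H_b\le-c'/t$ and $b\to0$. Every case is contradictory, so \emph{the
fluid model has no stabilized solution for any value of its parameters.}

The potentials of \cite{kim} were obtained by equating both sides of one
equation to a separation constant. Both sides are functions of the same
variable $t$, so they need not be constant, and solutions of the separated
equations need not solve the Einstein equations. The potential well found
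there requires $\Lambda<0$, which is the case that collapses.

A fluid can stay isotropic only if collisions keep moving momentum between the
small and the large directions. We now drop this assumption and set
$Q=\Lambda=0$. We use units with $8\pi G=1$ and take a torus of dimension
$D=3+n$, with the general homogeneous metric
\be
ds^2=-dt^2+g_{AB}(t)\,dx^Adx^B .
\ee
The coordinates are $x^i$, $i=1,2,3$, and $y^a$, $a=1,\dots,n$, each of unit
period. We write $h_{ab}=g_{ab}$ for the internal metric, and
\be
v=\sqrt{\det h},\qquad V=\sqrt{\det g},\qquad
K=\tfrac12g^{-1}\dot g,\qquad\theta=\tr K .
\ee
For $n=6$ the dilaton is held fixed, as in \cite{kim}. For $n=7$ the type IIA
dilaton is part of $h$.

A member of the gas has a comoving momentum $P_A$ and a winding
$w\in\bigoplus_{p=1}^n\Lambda^p\mathbb R^n$. For a supergravity particle
$w=0$. For a rigid $p$-brane, $w$ is its tension times the $p$-vector of the
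wrapped cycle. We call $z=(q,w)$, with $q_a=P_a$, the internal charge. The
energy and the rest energy are
\be
\varepsilon=\sqrt{g^{AB}P_AP_B+|w|_h^2}\ \ge\
\varepsilon_0=\sqrt{h^{ab}q_aq_b+|w|_h^2}.
\ee
The gas is a positive measure $\mu_t$ on the space of $(P,w)$, discrete or
continuous, with finite energy and zero total momentum. Branes and antibranes
are paired, so the form fields can be set to zero. The sources of the Einstein
equations, which we take to be continuous in time, are
\be
\rho=\frac1V\int\varepsilon\,d\mu_t,\qquad
T^{AB}=-\frac2V\int\frac{\partial\varepsilon}{\partial g_{AB}}\,d\mu_t .
\ee

Free motion conserves $P$ and $w$. Collisions conserve the total energy and
momentum. Those which preserve the charge of each participant may be
arbitrarily fast. The others change the distribution $\nu_t$ of $z$ through
gain and loss terms $J^\pm_t\ge0$. We assume
\be
\dot\nu_t=J_t^+-J_t^-,\qquad J_t^-\le\Gamma\nu_t,\qquad
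\int\varepsilon_0\,dJ^+_t\le\Gamma\int\varepsilon\,d\mu_t ,
\label{react}
\ee
where the first equation is understood in integrated form. Both inequalities
hold if no state undergoes such a reaction at a rate above $\Gamma(t)$. Indeed,
the rest energy of the products cannot exceed the energy of the reactants. Our
only other assumption on the collisions is
\be
\Gamma\le\beta\,\theta^{1+\delta}
\quad\hbox{for some }\beta\ge0,\ \delta>0 .
\label{rate}
\ee
The constant $\beta$ need not be small.

The constraint and the Raychaudhuri equation read
\be
\theta^2-\tr K^2=2\rho,\qquad
\dot\theta=-\tr K^2-\frac{(D-2)\rho+T^A{}_A}{D-1}.
\label{ray}
\ee
Since $2\rho\le\theta^2$, any bound $\Gamma\le C\rho^{\,r}$ with $r>1/2$
implies (\ref{rate}). For example, suppose that cross section times relative
velocity is at most proportional to the energy of the target, as for the
geometric cross section of a wrapped brane. Then $\Gamma\le C\rho$ and
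$\delta=1$.

Let $\theta_0=\theta(0)>0$. By the constraint, $\theta$ cannot vanish. Since
$T^A{}_A\ge-n\rho$, we have $\dot\theta\le-\theta^2/D$, and therefore
\be
0<\theta\le\frac{\theta_0}{1+\theta_0t/D},\qquad
I\equiv\int_0^\infty\Gamma\,dt\le\frac{\beta D\theta_0^\delta}{\delta},\qquad
\int_t^\infty\Gamma\,dt=O(t^{-\delta}).
\label{depth}
\ee

Equation (\ref{ray}) also bounds $g$, $g^{-1}$, $\dot g$ and $\rho$ on finite
time intervals, so none of them can blow up. For a free gas the field equations
are smooth ordinary differential equations, and all expanding solutions are
therefore global. The same holds for the reacting model
\be
\dot\mu_t=-\Gamma\mu_t+\Gamma\rho V\chi_{g(t)},\qquad
\Gamma=\beta\theta^{1+\delta},
\label{model}
\ee
where $\chi_g$ is a fixed isotropic particle spectrum of unit energy in an
orthonormal frame of $g$. Here branes and particles alike are converted into
radiation. Integrating (\ref{model}) gives a Volterra system for
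$(g,\dot g,\rho V)$ with locally Lipschitz kernels, which Picard iteration
solves. For a general collision operator we do not address solvability of the
kinetic equation. Our results apply to every solution on $0\le t<\infty$.

It is convenient to pass to the four-dimensional Einstein frame,
\be
ds^2=v^{-1}\bigl(-d\tau^2+a^2\gamma_{ij}dx^idx^j\bigr)
+h_{ab}(dy^a+A^a_idx^i)(dy^b+A^b_jdx^j),\qquad\det\gamma=1 .
\label{kk}
\ee
This involves no loss of generality. From now on $a$ is the scale factor in
(\ref{kk}), and $H=\partial_\tau\ln a$. The four-dimensional mass and energy
are $m=\varepsilon_0/\sqrt v$ and $E=\varepsilon/\sqrt v$, so that
\be
E^2=m^2+a^{-2}\gamma^{ij}(P_i-A_i^aq_a)(P_j-A_j^bq_b).
\ee
On positive matrices we use the Riemannian metric
\be
\|dh\|^2=\tr X^2+\tfrac12(\tr X)^2,\qquad X=\tfrac12h^{-1}dh ,
\ee
and likewise for $\gamma$. Its geodesics are $e^{2\lambda X}$ in an orthonormal
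frame of the starting point.

The homogeneous Lagrangian $\frac12V(\tr K^2-\theta^2)-\int\varepsilon\,d\mu_t$
is varied at fixed $\mu_t$. In the time $\tau$ it becomes
$-\cE+k_h+k_\gamma+k_A-U$, where
\begin{gather}
\cE=3a^3H^2,\qquad k_h=\tfrac12a^3\|\partial_\tau h\|^2,\qquad
k_\gamma=\tfrac12a^3\|\partial_\tau\gamma\|^2,\nonumber\\
k_A=\tfrac14av\,h_{ab}\gamma^{ij}\partial_\tau A^a_i\partial_\tau A^b_j,
\qquad U=\int E\,d\mu_t .
\end{gather}
The constraint is
\be
\cE=k_h+k_\gamma+k_A+U .\label{fried}
\ee
Thus $H$ has no zero on the connected cone $\theta>(\tr K^2)^{1/2}$. It is
positive there, because it is positive when $K$ is the identity. We may
therefore use $N=\ln a$ as time, and denote $d/dN$ by a prime. Then
$k_h=\cE\|h'\|^2/6$ and $k_\gamma=\cE\|\gamma'\|^2/6$. Variation of $a$ gives
\be
\cE'=-\cD,\qquad\cD=3k_h+3k_\gamma+k_A+\Pi,\qquad
\Pi=\int\frac{E^2-m^2}{E}\,d\mu_t ,
\label{diss}
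\ee
and $0\le\cD\le3\cE$. Variation of $h$ and $\gamma$ gives
\be
\nabla_Nh'+\Bigl(\frac32-\frac{\cD}{2\cE}\Bigr)h'
=\frac3\cE\nabla_h(k_A-U),\qquad
\nabla_N\gamma'+\Bigl(\frac32-\frac{\cD}{2\cE}\Bigr)\gamma'
=\frac3\cE\nabla_\gamma(k_A-U).
\label{eom}
\ee
The gradients are taken at fixed $a$, $A$, $\partial_\tau A$ and $\mu_t$.

\section{Effective potential}

The effective potential for the moduli is the total rest mass of the gas,
\be
M_t(h)=\int m(h,z)\,d\nu_t(z).
\ee
We make two assumptions on the initial charges.
\begin{itemize}
\item[(A)] The internal momenta $q$ present in $\nu_0$ span $\mathbb R^n$.
\item[(B)] For some $p>n/2$, the windings of the $p$-branes present in $\nu_0$
span $\Lambda^p\mathbb R^n$.
\end{itemize}
For the configuration of \cite{kim}, $n=p=6$, and (B) only says that some
branes are present. Any isotropic initial gas of supergravity particles
satisfies (A). M5-branes on the coordinate five-cycles of $T^7$ also
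satisfy (B).

\medskip\noindent
{\bf Theorem.} {\it Consider any solution with $\theta(0)>0$ which obeys
(\ref{react}), (\ref{rate}), (A) and (B). Then $M_t$ converges to a function
$M_\infty$ with exactly one critical point $h_*$, a nondegenerate global
minimum. As $t\to\infty$,
\be
h\to h_*,\qquad t^{-2/3}g_{ia}\to0,\qquad t^{-4/3}g_{ij}\to\bar g_{ij},
\label{limit}
\ee
where $\bar g$ is positive definite. Let $\omega^2$ be the smallest eigenvalue
of $\Omega^2={\rm Hess}\,M_\infty(h_*)/M_\infty(h_*)$. For every $\eta>0$,
\be
|h-h_*|=O\bigl(t^{-\min(s,\delta)+\eta}\bigr),\qquad
s=\frac12\Bigl(1-{\rm Re}\sqrt{1-16\omega^2/3}\Bigr).
\label{decay}
\ee}

The proof has five steps.

\emph{Step 1: the moduli are confined.} Let $r_1\le\dots\le r_n$ be the square
roots of the eigenvalues of $h$, with Euclidean unit eigenvectors $e_a$. Then
\be
\varepsilon_0\ge\frac{|q\cdot e_1|}{r_1},\qquad
\varepsilon_0\ge|w\cdot(e_{n-p+1}\wedge\dots\wedge e_n)|\,v^{p/n}.
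\ee
By (A), (B) and the compactness of the orthogonal group, the $\nu_0$-integrals
of the two scalar products in absolute value have a positive lower bound
independent of $h$. Hence
\be
M_0(h)\ge c\,\bigl(v^{-1/2}r_1^{-1}+v^{p/n-1/2}\bigr).
\ee
An upper bound on $M_0$ therefore bounds $v$ from above, then $r_1$ from below,
and finally $r_n\le v/r_1^{n-1}$ from above. So the sublevel sets of $M_0$ are
compact, and $\min M_0>0$.

Equations (\ref{react}) and (\ref{depth}) give $\nu_t\ge e^{-I}\nu_0$. Together
with (\ref{fried}) and (\ref{diss}), this yields
\be
e^{-I}M_0(h(t))\le M_t(h(t))\le U\le\cE(t)\le\cE(0).
\label{trap}
\ee
Thus $h$ remains in a compact set, and $\cE$ decreases to a limit
$\cE_\infty>0$. Since $d\tau=\sqrt v\,dt$ and
$\partial_\tau a^{3/2}=\sqrt{3\cE}/2$, we have $N\to\infty$.

\emph{Step 2: the potential freezes out.} By (\ref{react}),
\be
\int m\,d(J_t^++J_t^-)\le2\Gamma U\le2\Gamma\cE(0).
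\label{tv}
\ee
On a compact set of metrics, the values $m(h,z)$ are comparable to each other,
and every derivative of $m$ is bounded by a multiple of $m$, uniformly in $z$.
So $\nu_t$ converges in mass-weighted total variation to a measure
$\nu_\infty\ge e^{-I}\nu_0$ on $z\ne0$. Moreover $M_t-M_\infty=O(t^{-\delta})$
on compact sets, with all derivatives.

\emph{Step 3: the limit has one critical point.} The convexity used here is of
the kind familiar from Kempf and Ness \cite{kn}. Consider a geodesic with
$X={\rm diag}(x_1,\dots,x_n)$. Along it $m^2=\sum_jc_je^{2\lambda l_j}$ with
$c_j\ge0$. The term containing $q_a^2$ has $l=-x_a-\frac12\tr X$. The component
of $w$ with index set $S$ has $l=\sum_{a\in S}x_a-\frac12\tr X$. Writing a bar
for the average with weights $c_j/m^2$, we find at $\lambda=0$
\be
\partial_\lambda m=m\,\bar l,\qquad
\partial_\lambda^2m=m\bigl(2\overline{l^2}-\bar l^{\,2}\bigr)
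\ge m\,\overline{l^2}.
\label{convex}
\ee
If $\partial_\lambda^2M_\infty=0$, condition (A) forces $x_a+\frac12\tr X=0$
for every $a$, and hence $X=0$. The Hessian of $M_\infty$ is thus positive
definite everywhere. Since $M_\infty\ge e^{-I}M_0$ has compact sublevel sets,
it has exactly one critical point $h_*$, which is its minimum.

\emph{Step 4: the solution converges.} Define
\be
W=U-M_t(h)=\int(E-m)\,d\mu_t,\qquad Y=k_A+W .
\ee
We have $W\le\Pi\le2W$, so $Y\le\cD$. Also $\nabla_hE=(m/E)\nabla m$,
$\|\nabla m\|\le Cm$ and $m(1-m/E)\le E-m$. It follows that
\be
\nabla_h(k_A-U)=-\nabla M_t+O(Y),\qquad\nabla_\gamma(k_A-U)=O(Y).
\label{force}
\ee
The second estimate uses $\|\nabla_\gamma U\|\le C\Pi$.

By (\ref{diss}), $\int\cD\,dN\le\cE(0)$. Hence $\|h'\|^2$, $\|\gamma'\|^2$ and
$Y$ are integrable in $N$. All terms in (\ref{eom}) are bounded, so $\|h'\|$
and $\|\gamma'\|$ are Lipschitz functions of $N$. Being square integrable, they
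tend to zero.

Let $h(N_j)\to\bar h$ with $N_j\to\infty$. Then $h\to\bar h$ uniformly on
$[N_j,N_j+1]$. Integrate the first equation of (\ref{eom}) over this interval,
in a chart around $\bar h$. The left side and the integral of $Y$ tend to zero,
leaving $\nabla M_\infty(\bar h)=0$. Therefore $h\to h_*$.

For the remaining variables, Eq.~(\ref{eom}) gives
$k_h'=-3k_h+\langle h',\nabla_h(k_A-U)\rangle$, and similarly for $k_\gamma$.
We differentiate $Y=\cE-k_h-k_\gamma-M_t(h)$ and use (\ref{diss}), (\ref{tv})
and (\ref{force}):
\be
Y'\le-(k_A+\Pi)+C(\|h'\|+\|\gamma'\|)Y+C\Gamma\frac{dt}{dN}
\le-(1-o(1))Y+C\Gamma\frac{dt}{dN}.
\label{Y}
\ee
The last term is integrable, so $Y\to0$. Consequently $\cD\to0$ and
$\cE_\infty=M_*\equiv M_\infty(h_*)$, and
\be
a^3\sim\tfrac34M_*\tau^2\sim\tfrac34M_*v_*t^2 .
\ee
For large $N$, Eqs.~(\ref{eom}) and (\ref{force}) give
$\|\gamma'\|'\le-\|\gamma'\|+CY$ almost everywhere. So $\|\gamma'\|$ is
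integrable, and $\gamma$ converges to a positive definite matrix. Finally,
$k_A\to0$ means $A'=o(a)$, whence $A=o(a)$. Substitution in (\ref{kk}) proves
(\ref{limit}).

\emph{Step 5: the rate.} Since $dt/dN\sim3t/2$, Eq.~(\ref{Y}) gives
$Y=O(t^{-\min(2/3,\delta)+\eta})$. In normal coordinates $\varphi$ at $h_*$,
Eq.~(\ref{eom}) becomes
\be
\varphi''+\tfrac32\varphi'+3\Omega^2\varphi
=o(1)\,(|\varphi|+|\varphi'|)+O\bigl(t^{-\min(2/3,\delta)+\eta}\bigr).
\label{lin}
\ee
The slowest solution of the homogeneous equation decays as $e^{-3sN/2}$, up to
a factor $N$ at critical damping, and $s\le1/2$. Variation of constants and
Gronwall's inequality give (\ref{decay}). This completes the proof.

The exponent $s$ cannot be improved. For a free gas with $P_i=0$, $A=0$ and
constant $\gamma$, the equation for $h$ is autonomous, and its linearization
at $h_*$ is the left side of (\ref{lin}).

Nor can the condition $\delta>0$ be relaxed to $\delta=0$. Take free particles
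satisfying (A), and branes at rest which decay at the rate $\beta\theta$ into
particles with $q=0$. Here $\beta>0$ is arbitrarily small. The number of branes
is proportional to $V^{-\beta}$. Suppose that $h$ stayed in a compact set. The
rest mass $M_{\rm p}(h)$ of the particles would keep $\cE$ away from zero, so
$V\to\infty$ and $M_t\to M_{\rm p}$. The limit point argument of Step 4 would
then produce a critical point of $M_{\rm p}$. There is none, because
$M_{\rm p}(\lambda^2h)=\lambda^{-(n+2)/2}M_{\rm p}(h)$. So no expanding
solution of this model is stabilized.

We now evaluate the result for the configuration of \cite{kim}, in which all
branes are fully wrapped and have $q=0$. With $h=b^2\hat h$ and
$\det\hat h=1$,
\be
M_\infty=B\,b^{n/2}+S(\hat h)\,b^{-(n+2)/2},
\ee
where $B$ is the total tension of the surviving branes and
$S=\int(\hat h^{ab}q_aq_b)^{1/2}d\nu_\infty$. At the minimum,
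\be
b_*^{\,n+1}=\frac{(n+2)S(\hat h_*)}{nB},\qquad
f=\frac{n}{2(n+1)},\qquad\langle u_au_b\rangle=\frac{\delta_{ab}}{n}.
\label{eq}
\ee
Here $f$ is the fraction of the mass carried by particles, $u$ is the unit
vector along $q$ in an orthonormal frame of $h_*$, and the average is over
particles, weighted by mass. The first relation agrees with the equilibrium
radius of \cite{kaya1}. The last says that the torus adjusts its shape until
the internal pressure is isotropic.

The Hessian does not mix volume and shape, because $S$ is stationary. For
$X=x\,{\bf 1}$ the exponents in (\ref{convex}) are $nx/2$ and $-(n+2)x/2$, and
$\|X\|^2=n(n+2)x^2/2$. The volume eigenvalue of $\Omega^2$ is therefore $1/2$.
The linearized radion oscillates as
$t^{-1/2}\cos(\frac{\sqrt{15}}{6}\ln t+{\rm const})$. For traceless $X$,
\be
\Omega^2(X,X)=f\bigl\langle2|Xu|^2-(u\cdot Xu)^2\bigr\rangle
\ge f\langle|Xu|^2\rangle=\frac{\|X\|^2}{2(n+1)}.
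\label{shape}
\ee
Equality holds when the momenta lie along the eigenvectors of $X$. For six
extra dimensions, whatever the initial distribution and the reactions, the
particles end up with $3/7$ of the mass, and
\be
s\ge\tfrac12\bigl(1-\sqrt{13/21}\bigr)\approx0.107 .
\ee

The physical reason for the stabilization is that momenta in the large
directions redshift away, while internal momenta do not. The particles with
$q\neq0$ become cold in four dimensions and dilute at the same rate as the
branes. Their pressure can then balance the brane tension forever. A perfect
fluid dilutes too quickly to do this, and a flux does not dilute at all.

\section{Inhomogeneous perturbations}

It remains to ask whether the final state survives spatial variations.
Perturbations of string and brane gases were studied in \cite{wb2,kaya3}.
Gubser and Peebles showed that the scalar force separates the species inside
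the horizon, and found the growth rate of this separation \cite{gp}. We follow
its effect on the moduli, retaining their full wave equation.

We linearize about the cold solution $h=h_*$, $a\propto\tau^{2/3}$, assuming
that $\nu_\infty$ is invariant under $z\to-z$. The perturbations are
independent of $y^a$ and proportional to $e^{ik\cdot x}$, with $k\ne0$. Let
$\delta_z$ be the number density contrast of the charge $z$, and define
\be
\Delta=\frac1{M_*}\int\delta_z\nabla m\,d\nu_\infty,\qquad
\cC=\frac1{M_*}\int\frac{\nabla m\otimes\nabla m}{m}\,d\nu_\infty .
\ee
The field equation for the moduli is
\be
(\partial_\tau^2+3H\partial_\tau+k^2/a^2)\varphi
=-3H^2(\Omega^2\varphi+\Delta).
\ee
In synchronous gauge, the continuity and force equations give
\be
(\partial_\tau^2+2H\partial_\tau)\delta_z
=-\frac{k^2}{a^2}\langle\nabla\ln m,\varphi\rangle+\cdots .
\ee
The omitted terms are gravity, which is independent of $z$, and the gauge
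forces, which are odd in $z$. Both cancel on integration against $\nabla m$,
since $\nabla M_\infty(h_*)=0$ and $m$ is even. In the variable
$x=k\int d\tau/a\propto\tau^{1/3}$ we obtain the closed system
\be
\varphi_{xx}+\frac4x\varphi_x+\varphi
+\frac{12}{x^2}(\Omega^2\varphi+\Delta)=0,\qquad
\Delta_{xx}+\frac2x\Delta_x=-\cC\varphi .
\ee

Introduce
\be
Z_1=\frac{\Delta}{x^2},\qquad F=\varphi+12Z_1,\qquad
G=F_x+\frac{2F}{x},\qquad Z_2=\frac{\Delta_x-\cC G}{x}.
\ee
Up to terms linear in these variables with $O(x^{-2})$ coefficients,
\be
F_x=G-\frac{2F}{x},\quad G_x=-F-\frac{2G}{x},\quad
Z_{1,x}=\frac{Z_2-2Z_1}{x},\quad Z_{2,x}=\frac{12\cC Z_1-3Z_2}{x}.
\ee
A constant transformation diagonalizes this system. Its eigenvalues are
$\pm i-2/x$ and $(-5\pm\sqrt{1+48\sigma})/(2x)$, where $\sigma\ge0$ runs over
the eigenvalues of $\cC$.

We use Levinson's theorem \cite{cl} in the following form. If the real parts of
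the diagonal entries $\Lambda_j(x)$ are constant multiples of $1/x$ and the
remainder is integrable, there is a basis of solutions
$({\bf e}_j+o(1))\exp\int\Lambda_j\,dx$. The eigenvectors of the second family
have $F=0$ and $Z_1\ne0$. Since $\varphi=F-12Z_1$, we conclude that
\be
\varphi=O\Bigl(t^{(\sqrt{1+48\sigma_{\max}}-5)/6}\Bigr),
\ee
and that this rate is attained for every $k\neq0$. The corresponding growth of
$\Delta$ agrees with \cite{gp}. Thus \emph{all these perturbations of the
moduli decay if and only if $\sigma_{\max}<1/2$, and they all remain bounded if
and only if $\sigma_{\max}\le1/2$.}

For fully wrapped branes, $\cC$ does not mix volume and shape, by (\ref{eq}).
Its volume eigenvalue is $1/2$, by the same computation as for $\Omega^2$. On
shapes, $\cC(X,X)=f\langle(u\cdot Xu)^2\rangle\le\|X\|^2/[2(n+1)]$. The
configuration of \cite{kim} is therefore exactly marginal. Shape perturbations
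decay, and each radion perturbation tends to a constant, as the Newtonian
potential does in a dust universe.

Partially wrapped branes can do better. Take $p$-branes with $q=0$ on the
coordinate cycles, and let $\nu_\infty$ be invariant under permutations and
reflections of the axes. Then $h_*$ is proportional to the identity, and volume
and shape again decouple. The volume exponents are $(p-n/2)x$ and $-(n+2)x/2$.
Their mean vanishes, so their variance is minus their product, which gives the
eigenvalue $(2p-n)/(2n)$. For traceless $X$, the mean of $(u\cdot Xu)^2$ is at
most $\|X\|^2/n$. The mean of $(\sum_{a\in S}X_{aa})^2$ over the cycles is at
most $p(n-p)\|X\|^2/[n(n-1)]$. For M5-branes on $T^7$ the three coefficients
are $3/14$, $1/7$ and $5/21$. Hence $\sigma_{\max}\le5/21$, and the
perturbations of all 28 metric moduli decay.

\section{Conclusion}

We have shown that supergravity particles and wrapped branes stabilize an
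internal torus, although not through the fluid and flux mechanism of
\cite{kim}. The proof rests on two facts. The comoving energy in the
four-dimensional Einstein frame can only decrease, and reactions obeying
(\ref{rate}) leave a finite fraction of every initial charge. Together they
trap the moduli in a convex potential, and the expansion brings them to its
minimum. In ten dimensions with a fixed dilaton this determines all 21
components of the internal metric. In eleven dimensions with M5-branes it
determines all 28, including the type IIA dilaton.

The position of the minimum depends on the surviving abundances. The theorem
does not ensure that it lies where supergravity is accurate, and we have not
derived (\ref{rate}) from string amplitudes. Nor have we treated the moduli of
the form fields or the origin of the three unwrapped dimensions. Our analysis
of inhomogeneities is linear and is restricted to the cold gas, whose density
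perturbations grow as usual. Finally, the expansion is that of dust. A vacuum
energy eventually overwhelms the gas \cite{kaya1}, so combining this mechanism
with late time acceleration requires a further ingredient.

\end{document}
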